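# A local-global principle for the Hales-Jewett Theorem and its failure for set-polynomials

Claude

*Autonomous unpublished manuscript*

### Abstract

A restriction on the wildcard set can leave the Hales-Jewett Theorem intact, for all alphabets and all numbers of colors, and yet destroy its polynomial extension. In arithmetic terms:

THEOREM. *There is a set $R\subset\mathbb N$ with the following properties. The Hales-Jewett Theorem holds with the number of wildcards in $R$, and hence the multidimensional van der Waerden Theorem holds with dilations in $R$. However, for every $P\in\mathbb Z[x]$ of degree at least $2$, some finite coloring of $\mathbb Z$ has no nonconstant monochromatic $4$-term progression with difference in $P(R)$.*

This is derived from a version of the Hales-Jewett Theorem with congruence conditions on the edge counts of the wildcard set. Its proof turns identities in free groups into monochromatic lines.

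## 0. Introduction

0.1. Write $[N]=\{1,\dots,N\}$. A *variable word* $w$ over a finite alphabet $A$ is a word in which the positions of a nonempty set $\gamma$, the *wildcard set*, carry a variable. Replacing the variable by a letter $s$ gives a word $w(s)$, and $\{w(s):s\in A\}$ is a *line*.

THEOREM HJ ([HJ]). *Given $A$ and $r$, if $N$ is large enough, then every $r$-coloring of $A^N$ has a monochromatic line.*

0.2. Bergelson and Leibman extended this to wildcard sets which are Cartesian powers. Their result is the abstract form of the Polynomial van der Waerden Theorem of [BL1].

THEOREM PHJ ([BL2]). *Given $r,d,q$, if $N$ is large enough, then every $r$-coloring of the subsets of $[N]^d\times[q]$ has a monochromatic configuration*

$$a,\quad a\cup(\gamma^d\times\{1\}),\quad\dots,\quad a\cup(\gamma^d\times\{q\}),$$

*where $\emptyset\ne\gamma\subseteq[N]$ and $a$ is disjoint from $\gamma^d\times[q]$.*

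0.3. The proofs in [BL2] and [W] reach the polynomial theorem by an induction which starts from the linear one. This raises the question of whether the two theorems make the same demands on $\gamma$.

Call a family $\mathcal S$ of nonempty finite subsets of $\mathbb N$ an *HJ-family* if Theorem HJ remains true, for all values of the parameters, with the added requirement $\gamma\in\mathcal S$. Define *PHJ-families* in the same way. Taking $d=1$, one sees that every PHJ-family is an HJ-family. Is the converse true?

0.4. The ergodic counterpart of this question asks whether the squares of a set of multiple recurrence again form such a set (see [FM], [FLW2]). The usual obstructions are of no use here: Frantzikinakis, Lesigne and Wierdl [FLW1] showed that the $k$-th powers of a set of $k$-recurrence are recurrent for all rotations of tori.

The earlier result closest to ours is due to Griesmer [Gri], who constructed a set of $2$-recurrence whose squares are not a set of measurable recurrence. Our problem differs on both sides. The set has to serve all linear patterns in all dimensions, and the obstruction has to be a finite coloring rather than a set of positive density.

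0.5. We now describe our examples. Split $\mathbb N$ into consecutive finite intervals $I_1,I_2,\dots$. On each $I_t$ fix a graph $G_t$, in such a way that every finite graph occurs, up to isomorphism, infinitely often. For a finite set $\gamma\subset\mathbb N$, let $e_t(\gamma)$ be the number of edges of $G_t$ with both ends in $\gamma$.

Let $0\in Z\subsetneq\mathbb Z_m$ and $c\in\mathbb Z_m\setminus Z$. Denote by $\mathcal S(Z,c)$ the family of those $\gamma$ for which, modulo $m$,

$$e_t(\gamma)=c\ \text{ for one value of } t,\qquad e_t(\gamma)\in Z\ \text{ for all other } t.$$

We say that $Z$ is *locally full* if it meets every residue class modulo every prime power dividing $m$.

0.6. Our main result says that the linear theory sees $Z$ one prime at a time, whereas the quadratic theory sees all of it.

THEOREM LG. *Let $0\in Z\subsetneq\mathbb Z_m$.*

(i) *The families $\mathcal S(Z,c)$, $c\notin Z$, are all HJ-families if and only if $Z$ is locally full.*

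(ii) *None of them is a PHJ-family. With the requirement $\gamma\in\mathcal S(Z,c)$, Theorem PHJ fails for every $d\ge2$, with $q=|Z|$ and any prime $r\equiv1\pmod m$.*

For instance, $\{0,1,-1\}\subset\mathbb Z_6$ is locally full. Thus $\mathcal S(\{0,\pm1\},3)$ is an HJ-family for which Theorem PHJ fails with $d=2$, $q=3$, $r=7$.

0.7. The example can be moved to the integers.

THEOREM Z. *There is a set $R\subset\mathbb N$ such that:*

(a) *for any $A$ and $r$ there is $N$ such that every $r$-coloring of $A^N$ has a monochromatic line with $|\gamma|\in R$;*

(b) *for any $l\in\mathbb N$ and any finite $F\subset\mathbb Z^l$, every finite coloring of $\mathbb Z^l$ has a monochromatic set $x+nF$ with $n\in R$;*

(c) *for every $P\in\mathbb Z[x]$ of degree at least $2$ there is a finite coloring of $\mathbb Z$ under which no set*

$$\{x,\ x+P(n),\ x+2P(n),\ x+3P(n)\},\qquad n\in R,\quad P(n)\neq0,$$

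*is monochromatic.*

0.8. Topological multiple recurrence is known to extend from commutative to nilpotent groups [BL3]. Along $R$ it does not.

THEOREM N. *If $T_1,\dots,T_k$ are commuting homeomorphisms of a compact metric space $X$, then*

$$\inf_{x\in X,\ n\in R}\operatorname{diam}\{T_1^nx,\dots,T_k^nx\}=0.$$

*This fails for certain four homeomorphisms generating a nilpotent group of class $2$.*

0.9. *Remark.* The principal open problem about set-polynomials is Bergelson's conjecture that Theorem PHJ has a density version ([B]; see also [BR]). We do not settle it or prove any new case of it. All our results concern colorings, and we make no claim that $R$ is a set of measurable recurrence.

0.10. Several ingredients come from elsewhere. The compact semigroup of Section 2 is modeled on that of Furstenberg and Katznelson [FK]. Group structure has been used to control wildcard sets in Euclidean Ramsey theory since Kříž [K]. The commutator step in Section 3 is the one in Ribet's lemma [R]. The use of a composite modulus, and of a short polynomial vanishing at chosen roots of unity, is familiar from [BBR] and [E]. Coloring by a sum of exponentials in which one term dominates, as in Section 6, is an idea of Alweiss ([A]; see also [Gre]).

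0.11. Section 1 contains the two colorings which give the negative statements in Theorem LG. Section 2 reduces the positive statement to a membership problem in a product of free groups. Section 3 makes that problem abelian, and Section 4 solves the abelian problem. These pieces are assembled in Section 5. Theorems Z and N are derived in Section 6.

## 1. Two colorings

1.1. *Proof of Theorem LG*(ii). Let $\zeta\in\mathbb F_r^{\times}$ have order $m$, and put

$$\Phi(z)=\prod_{j\in Z}(z-\zeta^j)=\sum_{l=0}^q\beta_lz^l.$$

Since $0\in Z$, we have $\sum_l\beta_l=0$. For $a\subseteq[N]^d\times[q]$, let $x_t(a)$ be the sum of the last entries of those $(i,j,\dots,j,l)\in a$ for which $i<j$ and $\{i,j\}$ is an edge of $G_t$. Color $a$ by

$$\chi(a)=\sum_{t\le N}\zeta^{x_t(a)}\in\mathbb F_r.$$

Let $a_0=a$ and $a_l=a\cup(\gamma^d\times\{l\})$ be as in Theorem PHJ. Then $x_t(a_l)=x_t(a)+l\,e_t(\gamma)$, so

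$$\sum_{l=0}^q\beta_l\,\chi(a_l)=\sum_{t\le N}\zeta^{x_t(a)}\,\Phi\bigl(\zeta^{e_t(\gamma)}\bigr).$$

If the configuration is monochromatic, the left side is zero. If $\gamma\in\mathcal S(Z,c)$, the right side has exactly one nonzero term. $\square$

1.2. *Proof of the "only if" part of Theorem LG*(i). Suppose that $Z$ misses the class of $c$ modulo a prime power $p^a\mid m$. We may take $0<c<p^a$. For $\gamma\subseteq[N]$ put

$$F(\gamma)=\sum_{t\le N}\binom{e_t(\gamma)+p^a-1-c}{p^a-1}.$$

By Lucas' theorem, $F(\gamma)$ is congruent modulo $p$ to the number of $t$ with $e_t(\gamma)\equiv c\pmod{p^a}$. Thus $F(\emptyset)\equiv0$, and $F\equiv1$ on $\mathcal S(Z,c)$.

The function $F$ is an integer-valued polynomial of degree at most $D=2p^a$ in the indicator of $\gamma$, so its multilinear expansion has integer coefficients $\lambda_{i_1\dots i_j}$. Hence $F(\gamma)\equiv\sum_{j=1}^DL_j(\gamma,\dots,\gamma)$, where

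$$L_j(a_1,\dots,a_j)=\sum_{i_1<\dots<i_j}\lambda_{i_1\dots i_j}1_{a_1}(i_1)\cdots1_{a_j}(i_j)\pmod p.$$

Regard a word of length $N$ over $\{0,1\}^D$ as a tuple $(a_1,\dots,a_D)$ of subsets of $[N]$, and color it by $\bigl(L_j(a_1,\dots,a_j)\bigr)_{j\le D}$. Take a monochromatic line with wildcard set $\gamma$. The alternating sum of $L_j$ over the letters in $\{0,1\}^j\times\{0\}^{D-j}$ gives $L_j(\gamma,\dots,\gamma)=0$. So $F(\gamma)\equiv0$, and $\gamma\notin\mathcal S(Z,c)$. Neither the alphabet nor the number of colors depends on $N$. $\square$

## 2. Columns and free groups

2.1. Let $\Sigma$ be a finite set and let $F(\Sigma)$ be the free group on $\Sigma$. Elements of $\Sigma^k\subset F(\Sigma)^k$ will be called *columns*. A sequence of $N$ columns has $k$ *rows*, each of them a word in $\Sigma^N$.

PROPOSITION. *Let $C\subseteq\Sigma^k$ contain all constant columns, and let the column $c_0$ belong to the subgroup of $F(\Sigma)^k$ generated by $C$. Then for every $r$ there is $N$ with the following property. For every $r$-coloring of $\Sigma^N$ there is a sequence of $N$ columns, one equal to $c_0$ and all the others in $C$, whose rows have the same color.*

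2.2. We use standard facts about compact right topological semigroups [HS, Chapters 1, 2 and 4]. Order the idempotents by putting $f\le e$ if $f=ef=fe$. Every such semigroup $E$ has a minimal idempotent, and if $e$ is minimal, then $eEe$ is a group. For a discrete semigroup $S$, the Stone-Čech compactification $\beta S$ is a compact right topological semigroup in which left multiplication by elements of $S$ is also continuous.

*Proof of Proposition* 2.1. Let $S$ be the semigroup of nonempty words over $\Sigma$, and let $e\in\beta S$ be a minimal idempotent. Let $W\subseteq S^k$ be the semigroup generated by $C$, and let $E$ be its closure in $(\beta S)^k$.

By the continuity properties above, $E$ is a semigroup and $Ec_0E\subseteq\overline{Wc_0W}$. Since $C$ contains the constant columns, $E$ contains $\mathbf e=(e,\dots,e)$. This idempotent is minimal in $(\beta S)^k$, and therefore in $E$. Consequently $\mathbf eE\mathbf e$ is a subgroup of $\mathcal G^k$, where $\mathcal G=e(\beta S)e$.

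The assignment $s\mapsto ese$, $s\in\Sigma$, extends to a homomorphism $F(\Sigma)\to\mathcal G$. The induced homomorphism $F(\Sigma)^k\to\mathcal G^k$ takes $C$ into $\mathbf eE\mathbf e$. By the hypothesis, $\mathbf ec_0\mathbf e\in\mathbf eE\mathbf e$. If $u$ is its inverse in this group, then

$$\mathbf e=\mathbf e\,c_0\,u\in\overline{Wc_0W}.$$

Given a finite coloring of $S$, let $B$ be the color class whose closure contains $e$. Then $\overline B^{\,k}$ is a neighborhood of $\mathbf e$, so it meets $Wc_0W$. This gives a sequence of the required kind.

By compactness, for $r$ colors the length of this sequence can be bounded by some $N$. Given a coloring of $\Sigma^N$, color shorter words by padding them with a fixed letter. Padding adds only constant columns. $\square$

## 3. Subgroups of direct products

3.1. Let $V$ be a set with a distinguished element $0$, and let $k\ge2$. For $I\subseteq[k]$, an *$I$-slice* is a subset of $V^k$ obtained by fixing the coordinates outside $I$. A function from an $I$-slice to an abelian group is *degenerate* if it is a sum of functions each of which is independent of some $x_i$, $i\in I$.

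We call $Y\subseteq V^k$ *determining* if the following two conditions hold.

(D1) For any $x\in V^k$ and $i\ne j$ there are $x_i',x_j'\in V$ such that replacing $x_i$ by $x_i'$, or $x_j$ by $x_j'$, or both, yields a point of $Y$ in all three cases.

(D2) If a degenerate function on a slice $X$, with values in any abelian group, vanishes on $X\cap Y$, then it vanishes on $X$.

3.2. PROPOSITION. *Let $\Gamma$ be a group, and let $g=(g_1,\dots,g_k):V^k\to\Gamma^k$ be such that $g_i(x)$ does not depend on $x_i$. If $Y$ is determining, then $g(Y)$ and $g(V^k)$ generate the same subgroup of $\Gamma^k$.*

*Proof.* We show by induction on $|I|$ that the two subgroups have the same projection to $\Gamma^I$.

Let $I=\{i,j\}$. Let $x',x'',x'''\in Y$ be obtained from $x$ as in (D1), by replacing $x_i$, both coordinates, and $x_j$, respectively. Then $g(x)$ and $g(x')g(x'')^{-1}g(x''')$ agree in the components $i$ and $j$. This settles $|I|\le2$.

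Now let $|I|\ge3$, and regard $g$ as a mapping into $\Gamma^I$. Let $H_0\le H\le\Gamma^I$ be the groups generated by $g(Y)$ and $g(V^k)$. By induction, they have the same projection to $\Gamma^J$ for every $J\subsetneq I$. Fix $i\in I$, let $K$ be the normal subgroup of $H$ consisting of the elements trivial outside $i$, and put $K_0=K\cap H_0$.

3.2.1. Comparing projections to $\Gamma^{I\setminus\{i\}}$, we get $H=KH_0$. The action of $h\in H$ on $K$ by conjugation depends only on $h_i$, and $H$ and $H_0$ have the same $i$-th projection. As $H_0$ normalizes $K_0$, so does $H$.

The group $M=K/K_0$ is abelian. Indeed, let $\kappa,\lambda\in K$, and choose distinct $j,j'\in I\setminus\{i\}$. Take $\kappa',\lambda'\in H_0$ such that $\kappa'$ agrees with $\kappa$ outside $j$ and $\lambda'$ agrees with $\lambda$ outside $j'$. In every component other than $i$, at least one of $\kappa',\lambda'$ is trivial. Hence $[\kappa,\lambda]=[\kappa',\lambda']\in K_0$.

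3.2.2. Thus $H/K_0=M\rtimes(H_0/K_0)$, and modulo $K_0$ we can write uniquely

$$g(x)=\varphi(x)h(x),\qquad\varphi(x)\in M,\quad h(x)\in H_0/K_0.$$

The function $\varphi$ is trivial on $Y$. The centralizer $L$ of $M$ in $H/K_0$ is the direct product of $M$ and $L\cap(H_0/K_0)$. Let $\psi:L\to M$ be the projection, which is a homomorphism.

For a group-valued function $f$ on $V^k$, put $\partial_jf(x)=f(x)f(x^j)^{-1}$, where $x^j$ is $x$ with its $j$-th coordinate replaced by $0$. Enumerate $I=\{i_1,\dots,i_s\}$ with $i_1=i$. The operator $\partial_j$ kills a component which is independent of $x_j$. All these operators preserve such independence, and keep trivial components trivial. Therefore

$$\partial_{i_s}\cdots\partial_{i_1}g\equiv1.$$

The values of $\partial_ig$ have trivial $i$-th component, so they commute with $K$ and their images lie in $L$. Since $M\subseteq L$, it follows that $\partial_ih(x)\in L$ and $\psi(\partial_ig)=\partial_i\varphi$. Applying $\psi$ to the identity above, we get

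$$\partial_{i_s}\cdots\partial_{i_1}\varphi\equiv1.$$

Expanded in the abelian group $M$, this says that $\varphi$ is degenerate on every $I$-slice. By (D2), $\varphi$ is trivial. So every $g(x)$ lies in $H_0$, and $H=H_0$. $\square$

## 4. Level sets of a quadratic form

4.1. Fix $k\ge2$ and put $D=2k+1$. For $n\in\mathbb N$ let $V_n=\mathbb Z_n^D\times\mathbb Z_n^D$, and define $Q(u,w)=u\cdot w\in\mathbb Z_n$.

LEMMA. *Let $U\le V_n$ be the common kernel of at most $k$ linear forms $V_n\to\mathbb Z_n$. Then $Q$ takes every value on every coset of $U$.*

*Proof.* We first find $(u,0),(0,w)\in U$ with $u\cdot w=1$. By the Chinese Remainder Theorem, we may assume that $n$ is a power of a prime $p$. By the Smith normal form, each of $\{u:(u,0)\in U\}$ and $\{w:(0,w)\in U\}$ contains a free direct summand of $\mathbb Z_n^D$ of rank $k+1$. Two subspaces of $\mathbb F_p^{2k+1}$ of dimension $k+1$ cannot be orthogonal. So some $u\cdot w$ is a unit, and we rescale.

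For any $(v_1,v_2)\in V_n$,

$$Q(v_1+\alpha u,\ v_2+\beta w)=(\alpha+v_1\cdot w)(\beta+u\cdot v_2)+\text{const},$$

and this takes every value as $\alpha,\beta$ range over $\mathbb Z_n$. $\square$

4.2. PROPOSITION. *If $0\in Z\subseteq\mathbb Z_m$ and $Z$ is locally full, then the set*

$$Y=\{x\in V_m^k:\ Q(x_1+\dots+x_k)\in Z\}$$

*is determining.*

*Proof.* For (D1), let $x_1+\dots+x_k=(u,w)$, and take $x_i'=x_i-(u,0)$ and $x_j'=x_j-(0,w)$. The form $Q$ vanishes at all three new sums.

For (D2), let $\varphi$ be a degenerate function on an $I$-slice $X$, with values in an abelian group $M$, which vanishes on $X\cap Y$. Fix $x\in X$ and put $v=x_1+\dots+x_k$. Write $m=p^an$, where $p$ is a prime dividing $m$ and $p\nmid n$. We will show that $\varphi(x)$ is annihilated by a power of $n$. As $p$ varies, the numbers $n$ have no common prime divisor, so this gives $\varphi(x)=0$.

4.2.1. Choose $z\in Z$ with $z\equiv Q(v)\pmod{p^a}$. Identify $V_n$ with the subgroup $p^aV_m$ by reduction modulo $n$. Adding elements of this subgroup does not change $Q$ modulo $p^a$.

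Let $\omega=e^{2\pi i/n}$ and $\Lambda=\mathbb Z[1/n,\omega]$. For $y\in V_n^I$ put

$$f(y)=\varphi(x+y)\otimes1\in M\otimes\Lambda,\qquad s(y)=\sum_{i\in I}y_i.$$

Then

$$f(y)=0\quad\text{whenever}\quad Q(v+s(y))\equiv z\pmod n.\tag{4.1}$$

Fourier inversion is valid over $\Lambda$, so $f(y)=\sum_{\xi\in V_n^I}\hat f(\xi)\,\omega^{\xi\cdot y}$. Since $f$ is degenerate, $\hat f(\xi)=0$ unless some $\xi_i$ is zero.

4.2.2. For $\eta\in V_n$ write $\bar\eta=(\eta,\dots,\eta)\in V_n^I$. Fix $\xi$, and average $f(y+y')\,\omega^{-\xi\cdot y'}$ over those $y'$ for which $s(y')=0$. The result is $\omega^{\xi\cdot y}\sigma(s(y))$, where

$$\sigma(s)=\sum_{\eta\in V_n}\hat f(\xi+\bar\eta)\,\omega^{\eta\cdot s}.$$

By (4.1), $\sigma(s)=0$ whenever $Q(v+s)\equiv z\pmod n$.

Only $\eta\in\{-\xi_i:i\in I\}$ contribute to $\sigma$. Hence $\sigma$ is constant on the cosets of the common kernel of at most $k$ linear forms. By Lemma 4.1 it vanishes somewhere on each coset, so $\sigma\equiv0$. In particular, $\hat f(\xi)=0$.

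Thus $f\equiv0$, and $\varphi(x)\otimes1=0$. The ring $\Lambda$ is a free $\mathbb Z[1/n]$-module with a basis containing $1$. So $\varphi(x)$ vanishes in $M\otimes\mathbb Z[1/n]$, that is, it is annihilated by a power of $n$. $\square$

## 5. Proof of Theorem LG

It remains to prove the "if" part of (i). Let $Z$ be locally full, let $c\notin Z$, and fix an alphabet $[k]$, $k\ge2$, and a number of colors $r$. Let $V=V_m$, $Q$ and $Y$ be as in Section 4.

5.1. We build a graph $G$ on the vertex set $B=[k]\times V\times[m]$. Divide $B$ into cells $B(i,v)=\{(i,v)\}\times[m]$, and represent residues by $0,\dots,m-1$. Place $Q(v)$ edges inside $B(i,v)$. For $i<j$, place $Q(v+v')-Q(v)-Q(v')$ edges between $B(i,v)$ and $B(j,v')$.

For $x\in V^k$ let $\gamma_x=\bigcup_iB(i,x_i)$. Modulo $m$, the number of edges inside $\gamma_x$ is $Q(x_1+\dots+x_k)$.

5.2. Let $w_x$ be the variable word indexed by $B$ which has wildcard set $\gamma_x$ and has the letter $i$ on every cell $B(i,v)$ with $v\ne x_i$. The word $w_x(i)$ equals $i$ on all the cells $B(i,v)$, so it does not depend on $x_i$. Put

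$$\Sigma=[k]^B,\qquad g(x)=\bigl(w_x(1),\dots,w_x(k)\bigr)\in\Sigma^k.$$

Let $C$ consist of $g(Y)$ and the constant columns. Choose $x^*$ with $Q(x_1^*+\dots+x_k^*)=c$, and put $c_0=g(x^*)$. By Propositions 3.2 and 4.2, $c_0$ lies in the subgroup of $F(\Sigma)^k$ generated by $C$. Let $N$ be given by Proposition 2.1.

5.3. Let $J$ be the union of any $N$ of the intervals $I_t$ for which $G_t\cong G$, and identify $[k]^J$ with $\Sigma^N$. For every $r$-coloring of $[k]^J$, Proposition 2.1 provides a sequence of columns whose rows have the same color. These rows form a line.

On one of the chosen intervals, the wildcard set of this line is $\gamma_{x^*}$. On each of the others it is empty or equals $\gamma_y$ for some $y\in Y$. By 5.1, it belongs to $\mathcal S(Z,c)$. To pass from $J$ to an initial segment of $\mathbb N$, fix the letters outside $J$. $\square$

## 6. Applications

6.1. Let $m=6$ and $\mathcal S=\mathcal S(\{0,\pm1\},3)$. By 5.3, there are pairwise disjoint finite sets $J_2,J_3,\dots$ such that every $s$-coloring of $[s]^{J_s}$ has a monochromatic line with wildcard set in $\mathcal S$.

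Put $b_t=\max I_t$. Define $n_0=1$ and $n_i=(b_t!\,n_{i-1})^i$ for $i\in I_t$. Write $n_\gamma=\sum_{i\in\gamma}n_i$, and let

$$R=\{n_\gamma:\ \gamma\in\mathcal S,\ \gamma\subseteq J_s\text{ for some }s\}.$$

Part (a) of Theorem Z follows by taking $s$ large and repeating the $i$-th letter of each word $n_i$ times. For (b), apply (a) to the alphabet $F$, giving each word the color of the sum of its letters.

6.2. Let $P\in\mathbb Z[x]$ have degree $d\ge2$. We write $\|\cdot\|$ for the distance to the nearest integer.

LEMMA. *There are real numbers $\theta_t$ and $\varepsilon_t>0$, defined for all large $t$, such that $\sum|\theta_t|<\infty$, $\sum\varepsilon_t<\infty$, and for every finite $\gamma\subset\mathbb N$,*

$$\bigl\|\theta_tP(n_\gamma)-e_t(\gamma)/6\bigr\|\le\varepsilon_t.$$

*Proof.* Let $\kappa$ be the leading coefficient of $P$, and let $C_P$ be the sum of the absolute values of its coefficients. Take $t$ so large that $\min I_t\ge d$ and $6\kappa d$ divides $b_t!$. For an edge $\{i,j\}$ of $G_t$ with $i<j$, put $\mu_{ij}=n_in_j^{d-1}$, and let

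$$\theta_t=\frac1{6\kappa d}\sum_{\{i,j\}\in E(G_t)}\frac1{\mu_{ij}}.$$

Then $|\theta_t|\le b_t^2/b_t!$.

Expand $P(n_\gamma)$ into formal monomials in $n_1,n_2,\dots$. The coefficient of $\mu_{ij}$ is $\kappa d$ if $i,j\in\gamma$, and is zero otherwise. These terms contribute $e_t(\gamma)/6$ to $\theta_tP(n_\gamma)$.

Let $\mu\ne\mu_{ij}$ be another formal monomial of degree at most $d$, and let $l$ be the largest index at which the exponents of the two differ. Since $\mu_{ij}$ has degree $d$, we have $l\ge i$. In either monomial, the factors with indices below $l$ multiply to a divisor of $n_{l-1}^d$. Moreover, $n_l/n_{l-1}^d$ is a multiple of $b_t!$. There are two cases.

1) If $\mu$ has the larger exponent at $l$, then $\mu/\mu_{ij}$ is a multiple of $b_t!$. The corresponding term contributes an integer.

2) If $\mu$ has the smaller exponent at $l$, then $\mu/\mu_{ij}\le1/b_t!$, and $\mu$ involves no index above $b_t$. The coefficients of all such monomials have total absolute value at most $C_Pb_t^d$.

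So we may take $\varepsilon_t=C_Pb_t^{d+2}/b_t!$. $\square$

6.3. *Proof of Theorem Z*(c). Choose $t_0$ so that Lemma 6.2 applies for $t\ge t_0$ and $18\pi\sum_{t\ge t_0}\varepsilon_t\le1$. Write $\mathrm E(u)=e^{2\pi iu}$, and put

$$f(x)=\sum_{t\ge t_0}\bigl(\mathrm E(\theta_tx)-1\bigr),\qquad\Phi(z)=z^3-2z^2+2z-1.$$

The series converges absolutely. The roots of $\Phi$ are $1$ and $\mathrm E(\pm1/6)$, and $\Phi(-1)=-6$. The function $u\mapsto\Phi(\mathrm E(u))$ is $18\pi$-Lipschitz. For $x,h\in\mathbb Z$,

$$\Delta:=\bigl(f(x+3h)-f(x)\bigr)-2\bigl(f(x+2h)-f(x+h)\bigr)=\sum_{t\ge t_0}\mathrm E(\theta_tx)\,\Phi\bigl(\mathrm E(\theta_th)\bigr).$$

Let $h=P(n_\gamma)$, where $\gamma\in\mathcal S$ and the index $t$ with $e_t(\gamma)\equiv3$ is at least $t_0$. Replacing each $\theta_th$ by $e_t(\gamma)/6$ changes the last sum by at most $1$, and leaves a single term, of modulus $6$. Hence $5\le|\Delta|\le7$, and $\Delta$ is at distance at least $5$ from the lattice $12\mathbb Z[i]$.

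Color $x$ by the pair $(\lfloor\operatorname{Re}f(x)\rfloor,\lfloor\operatorname{Im}f(x)\rfloor)$ modulo $12$. If $x,x+h,x+2h,x+3h$ had the same color, then $\Delta$ would be within $3\sqrt2<5$ of that lattice, a contradiction.

Since the sets $J_s$ are finite and disjoint, this argument covers all but finitely many $n\in R$. To handle the rest, refine the coloring by the residue of $x$ modulo an integer larger than the corresponding values $|P(n)|$. $\square$

6.4. *Proof of Theorem N.* Let $T_1,\dots,T_k$ commute. Partition $X$ into finitely many sets of diameter less than $\varepsilon$, fix $x_0\in X$, and color $v\in\mathbb Z^k$ by the set containing $T_1^{v_1}\cdots T_k^{v_k}x_0$. Theorem Z(b), with $F$ the standard basis, gives the first assertion.

For the second, let $\Gamma$ be the group generated by the permutations

$$T_j(x,u)=(x+2u+j,\ u+j),\qquad j=0,1,2,3,$$

of $\mathbb Z^2$. It is a subgroup of the discrete Heisenberg group, and

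$$T_j^n(x,u)=(x+2nu+jn^2,\ u+jn).$$

Take the $r$-coloring of $\mathbb Z$ given by Theorem Z(c) for $P(n)=n^2$, and let $\chi(x,u)$ be the color of $x$. For $n\in R$ and $z\in\mathbb Z^2$, the four points $T_j^nz$ are not all of the same color.

Define $\omega_z\in[r]^\Gamma$ by $\omega_z(g)=\chi(gz)$, and let $X$ be the closure of $\{\omega_z:z\in\mathbb Z^2\}$. The group $\Gamma$ acts on $X$ by $(h\omega)(g)=\omega(gh)$. For every $\omega\in X$ and $n\in R$, the four points $T_j^n\omega$ do not all agree at the identity of $\Gamma$. Their diameter is therefore bounded away from zero. $\square$

6.5. Two questions remain. Can the four terms in Theorem Z(c) be reduced to three? For $d\ge2$, is there a family of wildcard sets for which Theorem PHJ holds in degree $d$ and fails in degree $d+1$? For the second question, the natural candidate is the family of 0.5 built from $(d+1)$-uniform hypergraphs. The coloring of 1.1 still gives the failure in degree $d+1$, but our positive argument covers only degree $1$.
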